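# Sharp regularity of the linearization as a function of the multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carminati and Marmi proved that the linearization of $\lambda(z+O(z^2))$ is Whitney-holomorphic in $\lambda$ on certain compact sets, with values in functions on a small disc. We characterize all compact sets on which this holds for every germ, for each order $m\le\infty$. For every compact set and every finite $m$ we find the optimal radius of the disc: up to an absolute constant for univalent germs, and exactly for the quadratic polynomial when $|\lambda|\le1$. We also extend their Gevrey expansion to all Brjuno points and to the whole Siegel disc, and prove a converse.

## 1. Introduction

### Setting

Let $F(z)=z+O(z^2)$ be a holomorphic germ, and let
$$H_\lambda(z)=z+\sum_{k\ge1}h_k(\lambda)z^{k+1},\qquad \lambda F(H_\lambda(z))=H_\lambda(\lambda z),$$
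be the formal linearization of $\lambda F$. The quantity $(\lambda^k-1)h_k$ is a polynomial in $h_1,\dots,h_{k-1}$ and the coefficients of $F$. So $h_k$ is rational, with poles only at roots of unity of order $\le k$. Also $H_0=F^{-1}$ and $H_\infty=\mathrm{id}$.

We write $\lambda=e^{2\pi i\xi}$ with $\xi\in\mathbb C/\mathbb Z\cup\{\pm i\infty\}$, and take distances and derivatives in $\xi$. Fractions $p/q$ are reduced. We put $D_r=\{|z|<r\}$ and $\|\sum u_jz^j\|_r=\sum|u_j|r^j$. The class of germs $F$ univalent on $D_1$ is $\mathcal S$, and $P(z)=z+z^2$.

Throughout, $K$ is a nonempty compact subset of the sphere containing no root of unity. Let $R(\xi)=R_F(\xi)$ be the supremum of the $r$ such that $H_\xi$ converges and is injective on $D_r$. For real $\xi$ this is at least the conformal radius of the Siegel disc. Put $R_F(K)=\inf_KR_F$.

We write $H\in C^m_{\rm hol}(K,\mathcal H^\infty(D_\rho))$ if the termwise derivatives $\partial^jH$, $j\le m$, are continuous maps $K\to\mathcal H^\infty(D_\rho)$ and
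$$\partial^jH_{\xi'}-\sum_{i=0}^{m-j}\partial^{j+i}H_\xi\,\frac{(\xi'-\xi)^i}{i!}=o(|\xi'-\xi|^{m-j})\tag{1}$$
locally uniformly on $K$. At $\lambda=0,\infty$ we use the charts $\lambda^{\pm1}$. At a non-isolated point of $K$, the termwise derivatives are the only possible Whitney derivatives.

Let $\rho_m(K,F)$ be the supremum of such $\rho$, or $0$ if there is none. Put $\rho_\infty=\inf_m\rho_m$.

### Previous results

For irrational $\alpha=[a_0;a_1,\dots]$ with convergents $p_n/q_n$, let $\mathcal B(\alpha)=\sum_{n\ge0}q_n^{-1}\log a_{n+1}$. Fix $\kappa\in(0,1)$. For compact $X\subset\mathbb R/\mathbb Z$ put
$$\mathcal C(X)=\{x+iy:|y|\ge\kappa\operatorname{dist}(x,X)\}\cup\{\pm i\infty\}.$$
Let $C_M=\mathcal C(\{\mathcal B\le M\})$ for $M>0$. For $M_n\downarrow0$, let
$$C^*=\mathcal C\Big(\Big\{\alpha:\sum_{j\ge n}q_j^{-1}\log a_{j+1}\le M_n\text{ for all }n\Big\}\Big).$$

Carminati and Marmi [CM], extending work of Herman [Her] and Risler [Ri], proved the following for $F\in\mathcal S$:

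- $\rho_1(C_M,F)\ge ce^{-5M}$;
- $\rho_\infty(C^*,F)\ge ce^{-3M_0}$;
- at a Diophantine point of exponent $\tau$, meaning $|\alpha-p/q|\ge cq^{-\tau}$, $H$ has a Gevrey-$\tau$ expansion in tangent discs, for small $\rho$.

They remark that on $C_M$ their method loses radius with each derivative. They do not show that any loss is necessary.

To my knowledge these are still the best results on this question. Related work treats the linear cohomological equation [MS1], quasianalyticity [MS2], and KAM curves on Diophantine sets, with $C^1_{\rm hol}$ regularity in [CMS] and $C^\infty_{\rm hol}$ regularity in [Hel].

### New results

Put $d_{p/q}=\operatorname{dist}(p/q,K)$ and
$$\beta(K)=\limsup_{q\to\infty}\frac1q\log^+\frac1{d_{p/q}}.$$

**Theorem A.** *For every germ $F$, every $K$ and every integer $m\ge0$,*
$$\rho_m(K,F)\ge R_F(K)\,e^{-m\beta(K)},$$
*with $0\cdot\infty=0$. In particular, if $\beta(K)=0$, then $H\in C^\infty_{\rm hol}(K,\mathcal H^\infty(D_\rho))$ for every $\rho<R_F(K)$.*

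No Brjuno condition is assumed here.

Write $(e^{2\pi ip/q}P)^{\circ q}(z)=z+A_{p/q}z^{q+1}+\cdots$. It is known that $A_{p/q}\ne0$, and $L(p/q)=|qA_{p/q}|^{-1/q}$ is Chéritat's *asymptotic size* (see [BC]). The symbols $\liminf_K$ and $\limsup_K$ denote limits as $q\to\infty$ over the fractions with $d_{p/q}\le q^{-3}$. They equal $+\infty$ and $-\infty$ respectively if there are only finitely many such fractions mod $1$.

**Theorem B.** *Let $\Lambda_m(K)=\liminf_K L(p/q)\,d_{p/q}^{(m+1)/q}$. For every $K$ and every integer $m\ge0$,*
$$\min\{\rho_m(K,P),R_P(K)\}=\min\{\Lambda_m(K),R_P(K)\}.$$
*If $K\subset\{|\lambda|\le1\}$, then $\rho_m(K,P)=\min\{\Lambda_m(K),R_P(K)\}$.*

Let $\Phi$ be Yoccoz's Brjuno function and $\Phi_f$ its finite version at rationals (see §2). Put $\hat\Phi(x+iy)=\inf\{\Phi(\alpha):|\alpha-x|\le|y|\}$ and
$$\Theta_m(K)=\max\Big\{\sup_K\hat\Phi,\ \ {\limsup}_K\Big[\Phi_f(p/q)+\frac{m+1}q\log\frac1{d_{p/q}}\Big]\Big\}.$$

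**Theorem C.** *There is an absolute constant $C$ such that, for all $K$ and all integers $m\ge0$,*
$$C^{-1}e^{-\Theta_m(K)}\le\min\Big\{1,\inf_{F\in\mathcal S}\rho_m(K,F)\Big\}\le Ce^{-\Theta_m(K)}.$$

**Corollary D.**

1. *For $F\in\mathcal S$ we have $\rho_m(C_M,F)\ge c_\kappa e^{-(m+1)M}$, while $\rho_m(C_M,P)\le Ce^{-(m+1)M}$. In particular $\rho_\infty(C_M,P)=0$.*
2. *Let $m<\infty$. Then $\rho_m(K,F)>0$ for all germs $F$ if and only if $K\subset C_M$ for some $M$.*
3. *$\rho_\infty(K,F)>0$ for all germs $F$ if and only if $K\subset C_M$ for some $M$ and $\beta(K)=0$. In that case $\rho_\infty(K,F)\ge c_\kappa e^{-M}$ for $F\in\mathcal S$.*
4. *The conditions in part 3 hold for $K=\mathcal C(\{\mathcal B\le M,\ \log a_{n+1}\le\epsilon_nq_n\ \forall n\})$ whenever $\epsilon_n\downarrow0$. These sets include supersets of every $C^*$, with $M=M_0$. If $\sum\epsilon_n=\infty$, then $K$ lies in no $C^*$.*

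Thus the radius $e^{-5M}$ of [CM] becomes the optimal $e^{-2M}$, and $e^{-3M_0}$ becomes $e^{-M_0}$. Uniform convergence of the Brjuno series turns out to be unnecessary for $C^\infty$ regularity.

For the local theorem, fix an irrational $\alpha$ and put
$$c_N=\partial^NH_\alpha/N!,\qquad W_N(\sigma)=\sup_{p/q}e^{-\sigma q}|\alpha-p/q|^{-N}.$$

**Theorem E.** *Suppose $\beta(\{\alpha\})=0$ and $R=R_F(\alpha)>0$. Both hold if $\alpha$ is a Brjuno number. Let $0<\rho<R$.*

*(a) If $\rho<r<R$ and $0<\sigma<\log(r/\rho)$, there is $C$ such that $\|c_N\|_\rho\le C^{N+1}W_N(\sigma)$ and*
$$\Big\|H_\xi-\sum_{j<N}c_j(\xi-\alpha)^j\Big\|_\rho\le C^{N+1}W_N(\sigma)|\xi-\alpha|^N$$
*for all $N$ and all $\xi\in\mathbb C\setminus\mathbb Q$ with $R_F(\xi)\ge r$. For every $\nu\ge1$, this includes all $\xi$ near $\alpha$ with $|\operatorname{Im}\xi|\ge|\xi-\alpha|^\nu$.*

*(b) If $F=P$ and $\sigma>\log(R/\rho)$, there is $C$ such that $W_N(\sigma)\le\|c_N\|_\rho+C^{N+1}N!^2$ for all $N$. Moreover $\|c_N\|_\rho\ge e^{-\sigma N}N!^2$ for infinitely many $N$.*

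*(c) If $F=P$, a Gevrey bound $\|c_N\|_\rho\le C^{N+1}N!^\tau$ holds if and only if $\alpha$ is Diophantine of exponent $\tau$.*

The converse statements cannot hold for every individual germ. For $F=z/(1-z)$, the only pole of the $h_k$ is $\lambda=1$.

The main tool is Lemma 2, which transfers a linearization at one multiplier to finite jets at nearby multipliers with arbitrarily small loss of radius. Conjugating by the linearization at a base point is a familiar device in the study of conformal radii; compare [Ri, BP, ABC]. Parameter discs that shrink with the order of truncation are used, for example, in [BL].

## 2. Quoted results

Let $\alpha_0=\{\alpha\}$, $\alpha_{n+1}=\{1/\alpha_n\}$, $\gamma_{-1}=1$, and
$$\gamma_n=\alpha_0\cdots\alpha_n=|q_n\alpha-p_n|=(q_{n+1}+q_n\alpha_{n+1})^{-1}.$$
Then $\Phi(\alpha)=\sum_{n\ge0}\gamma_{n-1}\log(1/\alpha_n)$, and $\Phi=\mathcal B+O(1)$ uniformly. At a rational, $\Phi=\mathcal B=\infty$, and $\Phi_f$ is the same sum stopped just before $\alpha_n=0$. The two continued fraction expansions of a rational give the same value of $\Phi_f$.

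**(Y1)** [Y] There is an absolute $c>0$ with $R_F(\alpha)\ge ce^{-\Phi(\alpha)}$ for all $F\in\mathcal S$ and irrational $\alpha$.

**(Y2)** [Y] For $F=P$ and $|\lambda|\le1$, $R_P$ equals the radius of convergence of $H_\lambda$. It vanishes at non-Brjuno irrationals. On $|\lambda|<1$ we have $R_P=|U|$ with $U$ bounded and holomorphic, and the radial limits of $|U|$ equal $R_P$ almost everywhere.

**(BC)** [BC, Theorem 1 and §2] There is a continuous function $\Upsilon$ on $\mathbb R/\mathbb Z$ with $\Upsilon=\Phi+\log R_P$ at Brjuno numbers and
$$\Upsilon(p/q)=\Phi_f(p/q)+\log L(p/q)+q^{-1}\log2\pi.$$
In particular $L$ is bounded above.

**(MMY)** [MMY] $\Phi$ has bounded mean oscillation.

We also use the classical majorant estimate. If $|\operatorname{Im}\xi|\ge1$, then $|\lambda^k-1|\ge1/2$ for all $k$, so
$$|h_k(\xi)|\le C_F^k\quad\text{and}\quad R_F(\xi)\ge c_F>0.\tag{2}$$
The constants are absolute for $F\in\mathcal S$.

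## 3. The transfer lemma

For $\xi\in\mathbb C$ and $1\le k\le\infty$ put
$$\omega_k(\xi)=\min\Big\{1,\inf_{1\le j\le k}\operatorname{dist}(j\xi,\mathbb Z)\Big\},\qquad\delta_k(\xi)=\min\Big\{1,\inf_{q\le k}|\xi-p/q|\Big\}.$$
Then $\omega_k\ge\delta_k$, and $\delta_k$ is $1$-Lipschitz. With $\mu=\max(1,|\lambda|)$ and an absolute constant $c_*>0$,
$$|\lambda^j-1|\ge c_*\mu^j\omega_k(\xi)\qquad(1\le j\le k).\tag{3}$$
To see this, apply $|e^{2\pi i\zeta}-1|\ge c_*\min\{1,\operatorname{dist}(\zeta,\mathbb Z)\}$, valid for $\operatorname{Im}\zeta\ge0$, to $\zeta=\pm j\xi$.

**Lemma 1.** *Let $g(w)=\lambda w+E(w)$ with $E=O(w^2)$. Let $\omega_k(\xi)>0$ and $r,\eta>0$, and suppose*
$$\frac{\mu}{|\lambda|}\|E\|_{(1+\eta)r/\mu}\le c_*\,\eta r\,\omega_k(\xi).\tag{4}$$
*Then the solution $u=\sum_{j=2}^{k+1}u_jz^j$ of $g(z+u(z))=\lambda z+u(\lambda z)\bmod z^{k+2}$ satisfies $\|u\|_r\le\eta r$. For $k=\infty$ the equation is exact.*

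*Proof.* The number $(\lambda^j-\lambda)u_j$ is the coefficient of $z^j$ in $E(z+u)$, and this involves only $u_2,\dots,u_{j-1}$. Let $u^{[n]}$ be the truncation of $u$ at degree $n\le k+1$. By (3),
$$\|u^{[n]}\|_r\le\frac{\mu}{c_*|\lambda|\omega_k(\xi)}\,\|E(z+u^{[n-1]})\|_{r/\mu}.$$
If $\|u^{[n-1]}\|_r\le\eta r$, then $\|z+u^{[n-1]}\|_{r/\mu}\le(1+\eta)r/\mu$. Submultiplicativity of the norm and (4) then give $\|u^{[n]}\|_r\le\eta r$. Induct from $u^{[1]}=0$. ∎

Let $R^{[k]}(\xi)$ be the supremum of the $r$ such that $z+\sum_{j\le k}h_j(\xi)z^{j+1}$ is the $(k+1)$-jet of a univalent function on $D_r$. Thus $R^{[k]}\ge R^{[\infty]}=R$. Littlewood's coefficient bound for $\mathcal S$ (the $n$-th coefficient is at most $en$ in modulus) gives
$$|h_k(\xi)|\le6k\,R^{[k]}(\xi)^{-k}.\tag{5}$$

**Lemma 2.** *Consider the implication*
$$|\xi-\xi_0|\le T\omega_k(\xi)\ \Longrightarrow\ R^{[k]}(\xi)\ge\theta R(\xi_0),$$
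*required for all germs $F$, all $\xi_0\in\mathbb C\setminus\mathbb Q$, all $\xi\in\mathbb C$ and all $1\le k\le\infty$.*

*(a) For every $\theta<1$ it holds with some $T>0$.*

*(b) For every $T>0$ it holds with some $\theta>0$.*

*Proof.* We may assume $\xi\ne\xi_0$ and $R(\xi_0)>0$. By rescaling $z$, it suffices to show $R^{[k]}(\xi)\ge\theta$ when $G=H_{\xi_0}\in\mathcal S$.

Put $t=2\pi i(\xi-\xi_0)$, so that $\lambda=e^t\lambda_0$ and $|t|\le2\pi T\omega_k(\xi)\le2\pi T$. As germs,
$$G^{-1}\circ\lambda F\circ G(w)=\lambda w+E_t(\lambda_0w),\qquad E_t(w)=G^{-1}(e^tG(w))-e^tw.$$

Consider the condition that $e^tG(D_{s_1})\subset G(D_1)$ for all $|t|\le t_1$ and all $G\in\mathcal S$. By Koebe's theorems, it holds for any given $s_1<1$ if $t_1$ is small, and for any given $t_1$ if $s_1$ is small. Under this condition $E_t(w)$ is holomorphic and bounded by $1+e^{t_1}$ for $|t|\le t_1$, $|w|<s_1$. It vanishes at $t=0$ and is $O(w^2)$. For $s_0<s_1$, the Schwarz lemma and Cauchy's estimates give
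$$\|E_t\|_s\le C_1|t|s^2\qquad(s\le s_0,\ |t|\le t_1),\tag{6}$$
where $C_1$ depends only on $s_0,s_1,t_1$.

Suppose that $0<\eta<1$ and
$$2\pi T\le t_1,\qquad e^{2\pi T}(1+\eta)r\le s_0,\qquad8\pi C_1Te^{4\pi T}r\le c_*\eta.\tag{7}$$
Take $E(w)=E_t(\lambda_0w)$. Since $|\lambda_0|\le e^{2\pi T}|\lambda|\le e^{2\pi T}\mu$, the left side of (4) is at most
$$C_1|t|\frac{|\lambda_0|^2}{|\lambda|\mu}(1+\eta)^2r^2\le8\pi C_1Te^{4\pi T}r^2\omega_k(\xi).$$
So Lemma 1 gives $\|u\|_r\le\eta r$. Hence $|u'|<1$ on $D_{(1-\eta)r}$, and $\mathrm{id}+u$ maps this disc injectively into $D_1$. The map $G\circ(\mathrm{id}+u)$ has the $(k+1)$-jet of $H_\xi$. Therefore $R^{[k]}(\xi)\ge(1-\eta)r$.

For (a), choose $r,\eta,s_0,s_1$ with $\theta<(1-\eta)r$ and $(1+\eta)r<s_0<s_1<1$. Then choose $t_1$, and finally $T$ small enough for (7).

For (b), take $t_1=2\pi T$ and $\eta=1/2$. Then choose $s_0<s_1$, and finally $r$ small enough for (7). ∎

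Lemma 2(a), (5) and the Lipschitz property of $\delta_k$ give the following. For $0<r<r'$ there is $c\in(0,1/2]$ such that, for all $k$,
$$R(\xi_0)\ge r'\ \Longrightarrow\ |h_k|\le6k\,r^{-k}\ \text{ on the disc }D(\xi_0,c\,\delta_k(\xi_0)).\tag{8}$$

## 4. Proof of Theorem A

**Lemma 3.** *Let $0<r\le R_F(K)$. Suppose there is $A$ such that, for all large $k$ and every finite $\xi\in K$, there is $\ell=\ell(k,\xi)\in(0,1]$ with*
$$|h_k|\le Ak\,\ell^mr^{-k}\quad\text{on }D(\xi,\ell).$$
*Then $\rho_m(K,F)\ge r$.*

*Proof.* Fix $\rho<r$. The regularity in question is local. Near $\lambda=0$ and $\lambda=\infty$, use (2) together with the respective identities
$$H_\lambda(z)=F^{-1}\big(H_\lambda(\lambda z)/\lambda\big),\qquad H_\lambda(z)=\lambda F(H_\lambda(z/\lambda)).$$
They show that if one of these points lies in $K$, then $H$ is bounded, hence holomorphic, near it with values in $\mathcal H^\infty(D_\rho)$.

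At finite points, Cauchy's estimates give $|h_k^{(i)}|\le A'k\,\ell^{m-i}r^{-k}$ on $\overline D(\xi,\ell/2)$ for $i\le m$. We claim that the remainder (1), formed with $h_k$, is at most
$$A''k\,r^{-k}|\xi'-\xi|^{m-j}.$$
Let $\ell$ be the larger of the radii attached to $\xi$ and $\xi'$. If $|\xi'-\xi|\le\ell/2$, then $|h_k^{(m)}|\le A'kr^{-k}$ on the segment $[\xi,\xi']$, and Taylor's formula gives the claim. Otherwise $\ell<2|\xi'-\xi|$, and it suffices to estimate each term of the remainder separately.

Each $h_k$ is holomorphic near $K$, so it satisfies (1). Since $\sum k(\rho/r)^k<\infty$, the series of derivatives and of remainder quotients converge uniformly in $\mathcal H^\infty(D_\rho)$. Hence $H$ satisfies (1). ∎

*Proof of Theorem A.* Let $0<r<R_F(K)$. For $m=0$, apply (8) and Lemma 3 with $\ell=c\delta_k(\xi)$.

For $m\ge1$ we may assume $\beta(K)<b<\infty$. Since $K$ is at positive distance from each rational, $\delta_k\ge e^{-bk}$ on $K$ for large $k$. By (8), Lemma 3 applies with $\ell=ce^{-bk}$ and with $re^{-mb}$ in place of $r$. Let $r\uparrow R_F(K)$ and $b\downarrow\beta(K)$. ∎

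## 5. Proof of Theorem B

### The lower bound

The idea is to use, near a resonance, a base point that need not lie in $K$ and whose Siegel disc is large.

**Lemma 4.** *(a) For every Brjuno number $\alpha$, $\Phi_f(p_n/q_n)\to\Phi(\alpha)$.*

*(b) If $q\ge2$ and $0<d\le q^{-2}$, there is a Brjuno number $\alpha'$ with $|\alpha'-p/q|\le d$ and*
$$\Phi(\alpha')\le\Phi_f(p/q)+q^{-1}\log(1/d)+C/q,$$
*where $C$ is absolute.*

*Proof.* Write $p/q=[a_0;a_1,\dots,a_N]$ and $x(y)=[a_0;a_1,\dots,a_N+y]$ for $0\le y<1$. Then $|x(y)-p/q|\le y/q^2$. On this interval of values of $x$, consider
$$S(x)=\sum_{n<N}\gamma_{n-1}\log(1/\alpha_n).$$
We have $|d\gamma_{n-1}/dx|=q_{n-1}$ and $|d\alpha_n/dx|=\gamma_{n-1}^{-2}$. So the derivative of the $n$-th term has modulus at most $q_{n-1}a_{n+1}+\gamma_n^{-1}\le3q_{n+1}$. Since $q_{n+2}\ge2q_n$, we get $|S'|\le12q$, and therefore
$$|S(x)-\Phi_f(p/q)|\le12/q.$$
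This proves (a).

For (b), let $\phi=(\sqrt5-1)/2$, $1/y=\lceil1/(q^2d)\rceil+\phi$ and $\alpha'=x(y)$. Then $|\alpha'-p/q|\le d$ and
$$\Phi(\alpha')=S(\alpha')+\gamma_{N-1}\big(\log(1/y)+y\Phi(\phi)\big).$$
Finally $\gamma_{N-1}\le1/q$ and $1/y\le1/d$. ∎

**Proposition 5.** *Suppose $\log R_F\ge v-\Phi$ at Brjuno numbers, with $v$ continuous on $\mathbb R/\mathbb Z$. Then*
$$\log\rho_m(K,F)\ge\min\Big\{\log R_F(K),\ {\liminf}_K\Big[v(p/q)-\Phi_f(p/q)-\frac{m+1}q\log\frac1{d_{p/q}}\Big]\Big\}.$$

*Proof.* Take $0<r<r'$ with $\log r'$ less than the right side, and take $\epsilon>0$. We verify the hypothesis of Lemma 3 with $re^{-m\epsilon}$ in place of $r$. Let $\xi\in K$ be finite and $k$ large.

If $\delta_k(\xi)\ge e^{-\epsilon k}$, use (8) with $\ell=ce^{-\epsilon k}$.

Otherwise $d=|\xi-p/q|<e^{-\epsilon k}\le k^{-3}$ for some $q\le k$. Since $K$ is at positive distance from each rational, $q\to\infty$ as $k\to\infty$, uniformly in $\xi$. Take $\alpha'$ from Lemma 4(b). Using $d_{p/q}\le d\le q^{-3}$ and the uniform continuity of $v$, we get for large $k$
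$$\log R_F(\alpha')\ge v(p/q)-\Phi_f(p/q)-\frac1q\log\frac1d-o(1)\ge\log r'+\frac mq\log\frac1d.$$

Let $\xi'\in D(\xi,d/2)$ and write $\xi'=p/q+t$. Then $d/2\le|t|\le3d/2$, and $|jt|\le1/(2q)$ for $j\le k$. There are two cases for $j$:

- if $q\mid j$, then $\operatorname{dist}(j\xi',\mathbb Z)=|jt|\ge qd/2$;
- if $q\nmid j$, then $\operatorname{dist}(j\xi',\mathbb Z)\ge1/(2q)\ge qd/2$.

Hence $|\xi'-\alpha'|\le3d\le(6/q)\,\omega_k(\xi')$. For large $k$, Lemma 2(a) with base point $\alpha'$ and $\theta=r/r'$ gives $R^{[k]}(\xi')\ge rd^{-m/q}$. By (5) and $k\ge q$,
$$|h_k(\xi')|\le6k\,r^{-k}d^{mk/q}\le6k\,r^{-k}d^m.$$
This is the required bound with $\ell=d/2$. Now let $\epsilon\to0$ and let $\log r$ increase to the right side. ∎

Taking $F=P$ and $v=\Upsilon$, (BC) gives $\rho_m(K,P)\ge\min\{R_P(K),\Lambda_m(K)\}$.

### The upper bound

**Lemma 6.** *For $F=P$, the function $h_q$ has a simple pole at $\xi=p/q$. Its residue $b_{p/q}$ satisfies*
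$$|b_{p/q}|=\frac{L(p/q)^{-q}}{2\pi q^3}.$$

*Proof.* Write $(\lambda P)^{\circ q}(z)=\sum_je_j(\lambda)z^j$, where $e_1=\lambda^q$. Comparing coefficients of $z^{q+1}$ in $(\lambda P)^{\circ q}(H_\lambda(z))=H_\lambda(\lambda^qz)$ gives
$$\lambda^q(\lambda^{q^2}-1)h_q=\sum_{j=2}^{q+1}e_j(\lambda)\,[z^{q+1}]\,H_\lambda(z)^j.$$
The right side involves only $h_1,\dots,h_{q-1}$, which are regular at $p/q$. At $p/q$ we have $e_2=\dots=e_q=0$, so the right side equals $A_{p/q}$. Thus $b_{p/q}=A_{p/q}/(2\pi iq^2)$. ∎

Let $0<r<\min\{\rho_m(K,P),R_P(K)\}$. Let $q$ be large with $d_{p/q}\le q^{-3}$, and choose $\xi\in K$ with $|\xi-p/q|=d_{p/q}$. Since $r<\rho_m(K,P)$, we have $|h_q^{(m)}(\xi)|\le Cr^{-q}$, with $C$ independent of $p/q$.

The circle $\Gamma=\{|\xi'-p/q|=1/(2q^2)\}$ encloses $\xi$, and encloses no pole of $h_q$ other than $p/q$. On $\Gamma$,
$$\omega_q(\xi')\ge\frac1{2q},\qquad\frac1{4q^2}\le|\xi'-\xi|\le\frac1{q^2}.$$
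Lemma 2(a) with base point $\xi$ gives $|h_q|\le6qr^{-q}$ on $\Gamma$. By the residue theorem,
$$\frac{h_q^{(m)}(\xi)}{m!}+\frac{b_{p/q}}{(p/q-\xi)^{m+1}}=\frac1{2\pi i}\oint_\Gamma\frac{h_q(\xi')\,d\xi'}{(\xi'-\xi)^{m+1}}.\tag{9}$$
Hence $|b_{p/q}|\,d_{p/q}^{-m-1}\le C'q^{2m+1}r^{-q}$. Taking $q$-th roots and using Lemma 6 gives $\Lambda_m(K)\ge r$.

This proves the first identity of Theorem B. If $K\subset\{|\lambda|\le1\}$, then $\rho_m(K,P)\le R_P(K)$ by (Y2), which gives the second. ∎

Since $L$ is bounded, we also have
$$\Lambda_m(K)\le Ce^{-(m+1)\beta(K)}\quad\text{if }\beta(K)>0,\tag{10}$$
with $C$ absolute.

## 6. Proofs of Theorem C and Corollary D

*Lower bound in Theorem C.* For $F\in\mathcal S$ we have
$$R_F(\xi)\ge ce^{-\hat\Phi(\xi)},\qquad R_F(C_M)\ge c_\kappa e^{-M}.\tag{11}$$
(For the radius of convergence, the second bound is in [CM].) To prove (11), let $\xi=x+iy$. For $y=0$ use (Y1), and for $|y|\ge1$ use (2).

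For $0<|y|<1$ we have $\omega_\infty(\xi)\ge|y|$. So Lemma 2(b) applies with $T=2$ to any irrational base point $\alpha$ with $|\alpha-x|\le|y|$. It applies with $T=1+1/\kappa$ if $\kappa|\alpha-x|\le|y|$. Now use (Y1) at $\alpha$.

The lower bound follows from (11) and Proposition 5, with $v$ the constant given by (Y1).

*Upper bound in Theorem C.* Let $\mathcal P_y$ be the Poisson kernel of the upper half-plane. For a BMO function, the Poisson integral at $x+iy$ differs from the mean over $[x-y,x+y]$ by at most a constant times the BMO norm [G, Ch. VI, §1]. By (Y2), (BC) and (MMY), for $y>0$,
$$\log R_P(x+iy)\le(\mathcal P_y*\log R_P)(x)\le C-(\mathcal P_y*\Phi)(x)\le C'-\hat\Phi(x+iy).$$
The resulting inequality also holds for $y=0$, by (Y2) and (BC).

For $y<0$ we use the local inverse $P^{-1}$. Substitution in the conjugacy equation shows that
$$H^{P^{-1}}_\lambda(z)=\lambda H^P_{1/\lambda}(z/\lambda).$$
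Since $P$ has real coefficients, this series has radius of convergence $|\lambda|R_P(\bar\xi)$. This is at most $Ce^{-\hat\Phi(\xi)}$ for $-1\le y<0$. For $|y|\ge1$, $\hat\Phi$ is the constant $\inf\Phi$. Altogether,
$$\min\{1,\rho_m(K,P),\rho_m(K,P^{-1})\}\le C\exp\big(-\sup_K\hat\Phi\big).\tag{12}$$

The left side of (12) is also at most $C\Lambda_m(K)$. Indeed, if $\Lambda_m(K)<R_P(K)$, then $\rho_m(K,P)=\Lambda_m(K)$ by Theorem B. Otherwise $\Lambda_m(K)\ge R_P(K)\ge c\exp(-\sup_K\hat\Phi)$ by (11) and rescaling, and (12) applies.

Since $\Upsilon$ is bounded, these two estimates bound the left side of (12) by $Ce^{-\Theta_m(K)}$. The rescaled germs $4P(z/4)$ and $4P^{-1}(z/4)$ lie in $\mathcal S$, so Theorem C follows. ∎

*Proof of Corollary D.* We first show $\beta(C_M)\le M$. Suppose $\xi\in C_M$ and $|\xi-p/q|=d\le q^{-3}$. There is $\alpha$ with $\mathcal B(\alpha)\le M$ and $|\alpha-p/q|\le(1+1/\kappa)d$. For large $q$, Legendre's theorem shows that $p/q$ is a convergent $p_n/q_n$ of $\alpha$. Hence
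$$(1+1/\kappa)\,d\ge\frac1{3a_{n+1}q^2}.\tag{13}$$
Since $a_{n+1}\le e^{Mq}$, we get $\beta(C_M)\le M$.

Conversely, for $p/q=[0;1,\dots,1]$, the number $[0;1,\dots,1,\lfloor e^{Mq}\rfloor,1,1,\dots]$ has $\mathcal B\le M$ and lies within $1/\lfloor e^{Mq}\rfloor$ of $p/q$. So $\beta(\{\mathcal B\le M\})=\beta(C_M)=M$.

*Part 1.* The lower bound follows from Theorem A and (11). The upper bound follows from Theorem B and (10), applied to the subset $\{\mathcal B\le M\}$ of $C_M$.

*Part 2.* Sufficiency follows from part 1, since every germ can be rescaled into $\mathcal S$. For necessity, (12) shows that $\hat\Phi$ is bounded on $K$. Since $\Phi=\mathcal B+O(1)$ and $\kappa<1$, $K$ lies in some $C_M$.

*Part 3.* Sufficiency and the bound follow from Theorem A and (11). For necessity, $K\subset C_M$ by part 2, so $R_P(K)>0$. If $\beta(K)>0$, then (10) and Theorem B give $\rho_m(K,P)\to0$.

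*Part 4.* The bound $q_{n+1}\le(e^{Mq_n}+1)q_n$ shows that $n\to\infty$ as $q_n\to\infty$, uniformly on $\{\mathcal B\le M\}$. So (13) with $a_{n+1}\le e^{\epsilon_nq}$ gives $\beta(K)=0$. The choice $M=M_0$, $\epsilon_n=M_n$ gives $K\supset C^*$.

Now suppose $\sum\epsilon_n=\infty$. For large $n$, take $a_1=\dots=a_n=1$. Continue with $a_{j+1}=\lfloor e^{\epsilon_jq_j}\rfloor$ until the Brjuno sum first exceeds $M/2$, and then with ones. The resulting number lies in $K$, and the tail of its Brjuno series from index $n$ exceeds $M/2$. So $K$ lies in no $C^*$. ∎

## 7. Proof of Theorem E

**(a)** Let $\ell=c\delta_k(\alpha)$. By (8) and (5), $|h_k|\le6kr^{-k}$ both on $D(\alpha,\ell)$ and at any $\xi$ with $R_F(\xi)\ge r$. In particular
$$|h_k^{(j)}(\alpha)|/j!\le6kr^{-k}\ell^{-j}.$$

Put $s=|\xi-\alpha|/\ell$, and consider the Taylor remainder of order $N$ of $h_k$ at $\xi$.

- If $s\le1/2$, it is at most $6kr^{-k}\sum_{j\ge N}s^j$.
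- If $s>1/2$, it is at most $6kr^{-k}(1+\sum_{j<N}s^j)$.

In both cases it is at most $18kr^{-k}(2s)^N$. Now $\delta_k(\alpha)^{-N}\le e^{\sigma k}W_N(\sigma)$ and $\sum k(\rho e^\sigma/r)^k<\infty$. Summing over $k$ proves both estimates.

It remains to show that $R_F(\xi)\ge r$ when $\varepsilon=|\xi-\alpha|>0$ is small and $|\operatorname{Im}\xi|\ge\varepsilon^\nu$. Fix $r<r_1<r_2<r_3<R$ and put
$$k=\left\lceil\frac{(\nu+1)\log(1/\varepsilon)}{\log(r_3/r_2)}\right\rceil.$$
Since $\beta(\{\alpha\})=0$, we have $\omega_k(\xi)\ge\delta_k(\alpha)-\varepsilon\ge\varepsilon^{1/2}$ for small $\varepsilon$.

By (6), the germ $g=H_\alpha^{-1}\circ\lambda F\circ H_\alpha$ satisfies $\|g-\lambda\,\mathrm{id}\|_s=O(\varepsilon)$ for each $s<R$. Lemma 1 with $\eta=\varepsilon^{1/4}$ gives a polynomial $u$ with $\|u\|_s\to0$ as $\varepsilon\to0$, for each $s<R$. So for small $\varepsilon$ the map
$$g_1=(\mathrm{id}+u)^{-1}\circ g\circ(\mathrm{id}+u)=\lambda w+O(w^{k+2})$$
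is holomorphic and uniformly bounded on $D_{r_3}$. Cauchy's estimates give
$$\|g_1-\lambda\,\mathrm{id}\|_{r_2}=O\big((r_2/r_3)^k\big)=O(\varepsilon^{\nu+1}).$$

Since $\omega_\infty(\xi)\ge\varepsilon^\nu$, we can apply Lemma 1 to $g_1$ with $k=\infty$ and $\eta=\varepsilon^{1/2}$. It gives a linearization $\mathrm{id}+\tilde u$ with $\|\tilde u\|_{r_1}\to0$. Thus $H_\xi=H_\alpha\circ(\mathrm{id}+u)\circ(\mathrm{id}+\tilde u)$ is univalent on $D_r$ for small $\varepsilon$.

**(b)** Here $\alpha$ is a Brjuno number by (Y2). Lemma 4(a), (BC) and Lemma 6 give $|b_{p_n/q_n}|^{1/q_n}\to1/R$. Choose $r<R<R'$ and $\epsilon$ such that
$$\log(R'/\rho)<\sigma,\qquad\log(R'/r)<\epsilon<\min\{\sigma,\log(7/6)\}.$$

Call a convergent $p/q=p_n/q_n$ *good* if $\alpha_n\le3/4$. There are infinitely many, because $\alpha_n\alpha_{n+1}<1/2$. For a good convergent with $q$ large, put
$$d=|\alpha-p/q|=\frac{\gamma_n}q,\qquad\ell=\frac{7\gamma_{n-1}}{8q}.$$
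Then $\ell\ge7d/6$ and $1/(3q^2)\le\ell\le q^{-2}$. By the best approximation property, every other fraction with denominator $\le q$ is at distance at least $\gamma_{n-1}/q=8\ell/7$ from $\alpha$.

On the circle $|\xi-\alpha|=\ell$ we therefore have $\operatorname{dist}(j\xi,\mathbb Z)\ge j\ell/7$ for $j\le q$. For each fixed $j$, this distance also tends to $\operatorname{dist}(j\alpha,\mathbb Z)>0$ as $q\to\infty$. Together these facts give $\omega_q(\xi)/\ell\to\infty$ uniformly on the circle. By Lemma 2(a), $|h_q|\le6qr^{-q}$ there for large $q$.

The residue theorem, as in (9), now gives
$$\frac{|h_q^{(N)}(\alpha)|}{N!}\ge R'^{-q}d^{-N}-6qr^{-q}\ell^{-N}\qquad(N\ge0).$$
So there is $q_*$, independent of $N$, such that every good convergent with $q\ge q_*$ satisfies
$$(\ell/d)^N\ge e^{\epsilon q}\ \Longrightarrow\ \|c_N\|_\rho\ge\tfrac12\rho^{q+1}R'^{-q}d^{-N}\ge e^{-\sigma q}d^{-N}.\tag{14}$$

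If the hypothesis of (14) fails, then
$$e^{-\sigma q}|\alpha-p/q|^{-N}\le e^{-(\sigma-\epsilon)q}(3q^2)^N\le C^NN!^2.$$
The same bound holds for every fraction that is not a good convergent, since then $|\alpha-p/q|\ge1/(3q^2)$. The convergents with $q<q_*$ contribute at most $C^N$. This proves the first assertion.

For the second, take $N=q$ in (14). Its hypothesis holds because $\ell/d\ge7/6$, and $d\le q^{-2}$.

**(c)** If $|\alpha-p/q|\ge cq^{-\tau}$ for all $p/q$, then $W_N(\sigma)\le C^NN!^\tau$, and (a) gives the Gevrey bound.

Conversely, suppose $\|c_N\|_\rho\le C^{N+1}N!^\tau$. The second assertion of (b) forces $\tau\ge2$. The first then gives $W_N(\sigma)\le C_1^{N+1}N!^\tau$ for some $\sigma$ and $C_1$. For any $p/q$, take $N=q$:
$$|\alpha-p/q|^{-q}\le e^{\sigma q}C_1^{q+1}q^{\tau q}.$$
Taking $q$-th roots shows that $\alpha$ is Diophantine of exponent $\tau$. ∎
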